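\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\co}{\colon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Prof}{\mathbf{Prof}}
\newcommand{\Stone}{\mathbf{Stone}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cm}{\mathbin{\downarrow}}
\newcommand{\an}[1]{\langle #1\rangle}

\title[Profinite operads]{Extensions to profunctors, profinite operads,\\ and Stone species}
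\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which algebraic structures on categories extend to the bicategory of profunctors, and so give rise to substitution monoidal structures. For a strongly finitary 2-monad, we show that the existence of an extension is decided on finite sets. For finitary structures whose specified natural transformations are invertible, we obtain a classification: the 2-monads that extend are exactly those of operads whose arities are Stone spaces. The same classification holds for infinitary structures if and only if there is no measurable cardinal. As applications, we exhibit a finitely presented theory that extends but is not given by an ordinary operad, and a cartesian closed bicategory of species with infinite multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

A 2-monad $S$ on the 2-category $\Cat$ of small categories can be read as a specification of contexts: lists, lists with exchange, lists with weakening and contraction, and so on. When $S$ extends to a pseudomonad on the bicategory $\Prof$ of profunctors, composition in the Kleisli bicategory of the extension is a notion of substitution for these contexts. Operads, Lawvere theories and generalised species all arise in this way~\cite{FGHW08,Hyland}.

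Fiore, Gambino, Hyland and Winskel~\cite{FGHW} proved that $S$ extends whenever the presheaf construction lifts to its algebras. They constructed liftings for several kinds of monoidal structure and of finite limits, and noted some cases in which there is none. This leaves the question of which 2-monads extend. There is an abstract criterion in terms of Guitart's exact squares~\cite{Guitart}. It goes back to Barr~\cite{Barr} for relations, was developed for quantale-enriched categories in~\cite{BKPV}, and was recently established for pseudomonads by Aristote and Tarantino~\cite{AT}. Extensions are also known to be essentially unique~\cite{Hyland,AT}; see~\cite{GHNSW} for the analogous question about relations. However, the criterion quantifies over all exact squares of small categories, and it does not describe the structures that satisfy it.

Our aim is to describe them for structure that is algebraic, in the sense that it is given by operations $X^n\to X$, natural transformations between derived operations, and equations. When the operations are finitary, the resulting 2-monads are the strongly finitary ones~\cite{KL}. These include all the positive examples of~\cite{FGHW} except finite limits. We prove that such a 2-monad extends if and only if it satisfies exactness conditions that involve only maps of finite sets (Theorem~\ref{thm:finite}).

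Our main result is a classification in the case where the specified natural transformations are invertible, as they are for monoidal, braided, symmetric and rig categories. Here one might expect the answer to be operads. Indeed, a non-trivial equation is always inherited by the algebra of subsets only when each of its variables occurs exactly once on each side~\cite{Gautam}, and theories with such equations distribute over commutative monads~\cite{MM}. The answer turns out to be larger, but just as rigid. We show that $S$ extends if and only if it comes from an operad in groupoids in which the inputs of an operation form a \emph{Stone space}, rather than a finite set (Theorem~\ref{thm:main}). Thus
\[
SX\simeq \int_{c\in S1} X^{K_c},
\]
where $X^{K}$ is the category of locally constant $K$-indexed families in $X$, and composition of operations forms sums of the spaces $K_c$. This is in the tradition of the characterisations of analytic functors and monads~\cite{Joyal,CJ,Weber,GHK}, in which arities are obtained from hypotheses on wide pullbacks. Here they are produced by the extension itself. If infinitary operations are allowed, there are further examples precisely when there is a measurable cardinal (Theorem~\ref{thm:measurable}).

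The additional operads occur in quite simple situations. The theory with the single equation ${!x}=x\otimes{!x}$, familiar as the law of replication in process calculi~\cite{Milner}, extends to profunctors, and the arity of $!$ is a convergent sequence (Example~\ref{exa:replication}). The analogue of the free symmetric monoidal category, with Stone spaces in place of finite sets, gives a cartesian closed bicategory of \emph{Stone species} (Theorem~\ref{thm:species}). This provides a profunctorial counterpart of the exponentials with infinite multiplicities found for relations by Carraro, Ehrhard and Salibra~\cite{CES}. We also show that an ordinary algebraic theory extends exactly when its monad is cartesian, and that rig categories do not extend. For structures with non-invertible transformations we give the criterion of Theorem~\ref{thm:finite} but no normal form, and we do not treat non-discrete arities.

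\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:exact} proves the form of the abstract criterion that we need. Section~\ref{sec:finite} treats strongly finitary 2-monads. Section~\ref{sec:arities} studies arities, which are used in Section~\ref{sec:operads} to prove the classification. Section~\ref{sec:applications} contains the applications.

\section{Background}\label{sec:background}

\subsection*{Categories and profunctors}
We work in ZFC and regard sets as discrete categories. Connected categories are non-empty. For a category $X$, we write $\pi_0X$ for its set of components and $X_n$ for its set of composable $n$-tuples of arrows. The source, target and identity maps are $\sigma,\tau\co X_1\to X_0$ and $\iota\co X_0\to X_1$. The maps $\ell,r,\mu\co X_2\to X_1$ give the first arrow, the second arrow and their composite. The inclusion $u=u_X\co X_0\to X$ comes with a natural transformation $\chi=\chi_X\co u\sigma\Rightarrow u\tau$, which exhibits $X_1$ as the comma category $u\cm u$ and satisfies
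\begin{equation}\label{equ:chi}
\chi\iota=1,\qquad \chi\mu=\chi r\cdot\chi\ell .
\end{equation}
When a 2-functor $S$ is understood, we abbreviate $(Sf)(s)$ to $fs$ and $(S\phi)_s$ to $\phi_s$.

As in~\cite{FGHW}, a profunctor $X\to Y$ is a functor $Y^\op\times X\to\Set$. A functor $f\co X\to Y$ gives an adjunction $f_*\dashv f^*$ in $\Prof$, with $f_*(y,x)=Y[y,fx]$ and $f^*(x,y)=Y[fx,y]$. A span $X\xleftarrow{p}W\xrightarrow{q}Y$ in $\Cat$ gives the profunctor $\an W\defeq p_*q^*$, so that
\[
\an W(x,y)=\int^{w\in W}X[x,pw]\times Y[qw,y].
\]
We write $\an{a,w,b}$ for the element represented by $a\co x\to pw$ and $b\co qw\to y$.

\subsection*{Exact squares}
By a \emph{square} we mean a diagram
\begin{equation}\label{equ:square}
\begin{gathered}
\xymatrix@C+1em{W\ar[r]^q\ar[d]_p\ar@{}[dr]|{\overset{\phi}{\Rightarrow}}&Y\ar[d]^g\\ X\ar[r]_f&Z}
\end{gathered}
\end{equation}
in $\Cat$, with $\phi\co fp\Rightarrow gq$. We call $W$ its \emph{apex}, $p,q$ its \emph{legs}, $X,Y$ its \emph{feet} and $(f,g)$ its \emph{cospan}. Its \emph{comparison} $p_*q^*\to f^*g_*$ is the mate of $\phi_*$, which sends $\an{a,w,b}$ to $gb\cdot\phi_w\cdot fa$. The square is \emph{exact} if its comparison is invertible~\cite{Guitart}.

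Let $W^\flat$ be the category of triples $(a\co x\to pw,\ w,\ b\co qw\to y)$. Its arrows keep $x$ and $y$ fixed and are given by arrows of $W$ commuting with the $a$'s and the $b$'s. The fibre of the functor $W^\flat\to fu_X\cm gu_Y$ over $\gamma\co fx\to gy$ is the \emph{category of factorisations} of $\gamma$. The square is exact if and only if all these fibres are connected, that is, if and only if
\begin{equation}\label{equ:flat}
\pi_0W^\flat\longrightarrow fu_X\cm gu_Y
\end{equation}
is a bijection. We record some standard consequences.

\begin{lemma}\label{lem:squares}\leavevmode
\begin{enumerate}[(i)]
\item Comma squares are exact. A functor $f$ is fully faithful if and only if the square with identity legs and cospan $(f,f)$ is exact. Exact squares are closed under equivalence and under filtered colimits.
\item A square whose feet are sets is exact if and only if $\pi_0W\to f\cm g$ is bijective. In particular, the exact squares of sets are the pullbacks.
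\item A square of groupoids is exact if and only if $W\to f\cm g$ is full and essentially surjective.
\item Paste onto~\eqref{equ:square} an exact square with cospan $(v,p)$ or $(q,v)$. If~\eqref{equ:square} is exact, so is the composite. The converse holds when $v$ is essentially surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from~\eqref{equ:flat}. In (iii), the categories of factorisations are the homotopy fibres of $W\to f\cm g$. In (iv), the comparison of the composite is isomorphic to the restriction along $v$ of the comparison of~\eqref{equ:square}.
\end{proof}

\section{Exact 2-monads}\label{sec:exact}

Let $(S,m,e)$ be a 2-monad on $\Cat$. An \emph{extension} of $S$ to $\Prof$ is a pseudomonad $\tilde S$ on $\Prof$ with $\tilde SX=SX$, equipped with coherent natural isomorphisms $\tilde S(f_*)\cong(Sf)_*$ under which its multiplication and unit restrict to $m_*$ and $e_*$.

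\begin{definition}
A 2-functor on $\Cat$ is \emph{exact} if it preserves exact squares. A 2-natural transformation $\alpha\co S\to S'$ is \emph{exact} if, for every $f\co X\to Y$, the naturality square $N(f)$ with legs $(\alpha_X,Sf)$ and cospan $(S'f,\alpha_Y)$ is exact.
\end{definition}

The next result is the case of 2-monads on $\Cat$ of the criterion in~\cite{AT}. We include a proof based on the following result~\cite[Theorem~7.4]{GGV}; see also~\cite[Appendix~A]{CS}. Consider a monad on a double category with companions, given by a pseudo double functor and vertical transformations $m$ and $e$. If the companion transposes of the components of $m$ and $e$ at all horizontal arrows are invertible, then the monad induces a pseudomonad on the horizontal bicategory, whose multiplication and unit are the companions of $m$ and $e$.

\begin{proposition}\label{prop:criterion}
A 2-monad $S$ extends to $\Prof$ if and only if $S$, $m$ and $e$ are exact.
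\end{proposition}

\begin{proof}
Pseudofunctors preserve adjunctions and mates, so an extension sends the comparison of a square to the comparison of its image under $S$. The constraint of a pseudonatural transformation at $f^*$ is, up to inverses, the mate of its constraint at $f_*$. So the comparisons of the squares $N(f)$ for $m$ and $e$ are invertible. This proves necessity.

For sufficiency, let $\mathbb D$ be the double category whose vertical arrows are functors, whose horizontal arrows are spans in $\Cat$, and whose cells are the cells between the associated profunctors. We compose spans by comma categories, using $\an{W\cm V}\cong\an W\an V$, and take identity spans as units. Then $\an-$ is an equivalence from $\mathbb D$ to the double category of profunctors.

As a functor from spans and strict maps to profunctors and cells, $\an-$ has a fully faithful right adjoint $\Tab$, the two-sided category of elements. Call a map of spans $h$ a \emph{weak equivalence} if it is the identity on feet and $\an h$ is invertible. The units $W\to\Tab\an W$ are weak equivalences, so the category of horizontal arrows and cells of $\mathbb D$ is the localisation of the category of spans at the weak equivalences.

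The 2-functor $S$ preserves weak equivalences. Indeed, given such a map $h\co W\to V$, complete $V$ to an exact square using the collage of $\an V$. Its restriction along $h$ is exact as well, and applying $S$ to both squares shows that $\an{Sh}$ is invertible. Hence the monad induced by $S$ on spans descends to the localisation.

Now $S$ preserves identity spans, and the canonical map $S(W\cm V)\to SW\cm SV$ is a weak equivalence because $S$ sends comma squares to exact squares. It is natural for strict maps, and hence for all cells. The constraints of $\mathbb D$ are induced by the canonical isomorphisms between iterated comma categories and by the canonical maps $W\to X\cm W$ and $W\to W\cm Y$. So the axioms for $S$ to be a pseudo double functor, and for $m$ and $e$ to be vertical transformations, are diagrams of strict maps of spans. They commute by 2-naturality and the universal property of comma categories.

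Finally, let $\alpha\co S'\to S$ be $m$ or $e$. The transpose of its component at a span $(p,q)$ is
\[
(\alpha_X)_*(S'p)_*(S'q)^*\cong(Sp)_*(\alpha_W)_*(S'q)^*\longrightarrow(Sp)_*(Sq)^*(\alpha_Y)_*,
\]
which is invertible because $N(q)$ is exact. The result quoted above gives a pseudomonad on $\Prof$ with $\tilde S\an W\cong\an{SW}$. It extends $S$, since $f_*$ is presented by the span $(f,1)$.
\end{proof}

\section{Strongly finitary 2-monads}\label{sec:finite}

A 2-functor $S$ is \emph{strongly finitary} if $SX\cong\int^{n\in\Fin}X^n\times Sn$ canonically. The strongly finitary 2-monads are those presented by operations $X^n\to X$ with $n$ finite, natural transformations between derived operations, and equations~\cite{KL}. Such an $S$ preserves filtered colimits and functors that are bijective on objects. It also has the following property (cf.~\cite{Bourke}).

\begin{itemize}
\item[$(\ast)$] The category $SX$ is obtained from $SX_0$ by freely adjoining arrows $\chi_w\co\sigma w\to\tau w$, natural in $w\in SX_1$, subject to~\eqref{equ:chi}.
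\end{itemize}

Indeed, this describes $SX$ as a weighted colimit of the categories $SX_k$. The description is valid for $(-)^n$, since $(X^n)_k=(X_k)^n$, and it is preserved by products with a fixed category and by coends. The first step of the next proof follows the familiar description of categories as monads in spans.

\begin{proposition}\label{prop:finite-functor}
A strongly finitary 2-functor is exact if and only if it sends pullbacks of finite sets to exact squares.
\end{proposition}

\begin{proof}
Necessity is clear. Conversely, by filtered colimits, $S$ sends all pullbacks of sets to exact squares. Say that $S$ \emph{preserves} an exact square if its image is exact.

\emph{Step 1: $S$ preserves the square $\chi_X$.} Fix $s\in SX_0$ and let $E\defeq\an{SX_1}(s,-)\co SX_0\to\Set$. We extend $E$ to $SX$ using $(\ast)$. Since $S$ preserves the pullback $X_2=X_1\times_{X_0}X_1$, for $v\in SX_1$ there is a bijection
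\[
\int^{z\in SX_2}SX_0[s,\sigma\ell z]\times SX_1[rz,v]\longrightarrow E(\sigma v),\qquad (a,z,b)\mapsto\an{a,\ell z,\sigma b}.
\]
We can therefore define $\varepsilon_v\co E(\sigma v)\to E(\tau v)$, naturally in $v$, by
\[
\varepsilon_v\an{a,\ell z,\sigma b}\defeq\an{a,\mu z,\tau b}.
\]
To compute $\varepsilon_{\iota t}\an{a,w,b}$, take for $z$ the image of $w$ under $(1,\iota\tau)\co X_1\to X_2$, together with the arrow $\iota b\co rz\to\iota t$. This shows that $\varepsilon_{\iota t}=1$.

Next let $y\in SX_2$. Since $S$ preserves the pullback $X_3=X_1\times_{X_0}X_2$, every element of $E(\sigma\ell y)$ has the form $\an{a,z',\sigma\ell b}$. Here $z'\in SX_1$ and $z''\in SX_2$ are the projections of some $z\in SX_3$, and $b\co z''\to y$. Both $\varepsilon_{ry}\varepsilon_{\ell y}$ and $\varepsilon_{\mu y}$ send this element to $\an{a,\mu_3z,\tau rb}$, where $\mu_3\co X_3\to X_1$ is ternary composition. So $E$ extends to a functor $SX\to\Set$.

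The comparison $\kappa\co E\to SX[s,-]$ is natural for arrows of $SX_0$. By the naturality of $S\chi$ and~\eqref{equ:chi}, it is also natural for the arrows $\chi_v$, and so for all arrows of $SX$. It sends $\xi\defeq\an{1,\iota s,1}$ to $1_s$. Moreover,
\[
E(b\cdot\chi_w\cdot a)(\xi)=E(b)\,\varepsilon_w\an{a,\iota\sigma w,1}=\an{a,w,b},
\]
where $\varepsilon_w$ is computed using $(\iota\sigma,1)\co X_1\to X_2$. Hence the map $SX[s,-]\to E$ corresponding to $\xi$ is inverse to $\kappa$.

\emph{Step 2: $S$ preserves comma squares whose feet are sets.} Such a square is obtained by pasting two pullbacks of sets onto $\chi_Z$.

\emph{Step 3: $S$ preserves comma squares in which one foot is a set.} Let $W=f\cm g$, with $X$ a set; the other case is symmetric. Let $P$ be the commutative square with legs $(u_W,q_0)$ and cospan $(q,u_Y)$. Since $q$ is a discrete opfibration, pasting $\chi_W$ onto $P$ gives the comma square of $qu_W$ and $u_Y$. By Steps 1 and 2 and Lemma~\ref{lem:squares}(iv), the square $SP$ is exact. Pasting $P$ onto the given square gives the comma square of $f$ and $gu_Y$. So the claim follows from Step 2 and Lemma~\ref{lem:squares}(iv).

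\emph{Step 4: if $W$ is a span between sets $X$ and $Y$, then $\an{SW}\to\an{S\pi_0W}$ is invertible.} The arrows of $SW$ are generated by those of $SW_0$ and the $\chi_w$, and the legs send the latter to identities. Hence $\an{SW}$ is the coequaliser of $\an{SW_1}\rightrightarrows\an{SW_0}$. For fixed $s$ and $t$, the functor $M\mapsto\an{SM}(s,t)$ on $\Set/(X\times Y)$ is finitary. It is therefore a colimit of functors represented by finite sets over $X\times Y$. These preserve reflexive coequalisers, and so it does too. Thus the coequaliser above is $\an{S\pi_0W}$.

\emph{Step 5.} Take any exact square~\eqref{equ:square}. Paste onto it the comma square of $u_X$ and $p$, and then the comma square of the new right leg and $u_Y$. The result has apex $W^\flat$. By~\eqref{equ:flat}, it is the restriction of the comma square of $fu_X$ and $gu_Y$ along $W^\flat\to\pi_0W^\flat$. Steps 2 and 4 show that $S$ preserves it. By Step 3 and two applications of Lemma~\ref{lem:squares}(iv), $S$ preserves the original square.
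\end{proof}

\begin{theorem}\label{thm:finite}
A strongly finitary 2-monad $S$ on $\Cat$ extends to $\Prof$ if and only if
\begin{itemize}
\item $S$ sends pullbacks of finite sets to exact squares, and
\item the naturality squares of $m$ and $e$ at maps of finite sets are exact.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:criterion} and~\ref{prop:finite-functor}, it remains to deduce from these conditions that $m$ and $e$ are exact. Let $\alpha\co S'\to S$ be either of them. Both $S'$ and $S$ are exact and preserve filtered colimits and functors that are bijective on objects. By filtered colimits, $N(f)$ is exact for every map of sets $f$.

By 2-naturality, pasting $S'\chi_X$ onto $N(u_X)$ gives the same square as pasting $N(\tau)$ onto $S\chi_X$. The latter composite is exact, so $N(u_X)$ is exact by Lemma~\ref{lem:squares}(iv). For any $f\co X\to Y$, it follows that $N(fu_X)=N(u_Yf_0)$ is exact. This square is obtained by pasting $N(u_X)$ onto $N(f)$, so $N(f)$ is exact by the same lemma.
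\end{proof}

\section{Arities}\label{sec:arities}

We now identify the functors that will take the place of the finite powers $(-)^n$. A functor $T\co\Set\to\Set$ that preserves finite limits induces a 2-functor on $\Cat$, with $(TX)_n=T(X_n)$. It preserves injections, so we regard $TU$ as a subset of $TA$ when $U\subseteq A$.

\begin{definition}
An \emph{arity} is a functor $T\co\Set\to\Set$ that preserves finite limits and satisfies $T\NN=\bigcup_nT\{0,\dots,n\}$.
\end{definition}

\begin{lemma}\label{lem:arity}
For a functor $T\co\Set\to\Set$ preserving finite limits, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is an arity;
\item $\pi_0TX\to T\pi_0X$ is bijective for every category $X$;
\item the induced 2-functor on $\Cat$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
Since surjections split, $T$ preserves images, and hence composites of relations. Let $R$ be the relation on $X_0$ that holds of $x,y$ when there is an arrow $x\to y$, and let $R^{(k)}\defeq(RR^\op)^k$. The kernel of $X_0\to\pi_0X$ is $\bigcup_kR^{(k)}$, while that of $TX_0\to\pi_0TX$ is $\bigcup_kT(R^{(k)})$. So (ii) says that $T$ preserves this union.

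Any countable increasing union is a pullback of $\NN=\bigcup_n\{0,\dots,n\}$, so (i) implies (ii). Conversely, let $X$ be the disjoint union over $n\in\NN$ of the zigzags $0\to1\leftarrow2\to\cdots\leftarrow2n$, and let $a,b\co\NN\to X_0$ pick out their end points. For $t\in T\NN$, the elements $Ta(t)$ and $Tb(t)$ have the same image in $T\pi_0X$. By (ii), they are related by $T(R^{(k)})$ for some $k$. The inverse image of $R^{(k)}$ under $(a,b)$ is contained in $\{0,\dots,k\}$, so $t\in T\{0,\dots,k\}$. Thus (ii) implies (i).

The 2-functor $T$ preserves comma categories and commutes with $X\mapsto X_0$. Hence (ii) implies (iii), by~\eqref{equ:flat}. For the converse, apply $T$ to the exact square whose two legs are $X\to\pi_0X$ and whose cospan consists of identities, and use Lemma~\ref{lem:squares}(ii).
\end{proof}

For a Stone space $K$ and a set $A$, let $A^K$ be the set of locally constant maps $K\to A$. Such maps have finite image, so $(-)^K$ is a finitary arity. Part (ii) below is a variant of the connection between exact functors and measurable cardinals due to Trnkov\'a and Blass~\cite{Trnkova,Blass}.

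\begin{lemma}\label{lem:stone}\leavevmode
\begin{enumerate}[(i)]
\item The assignment $K\mapsto(-)^K$ is an equivalence between $\Stone^\op$ and the category of finitary arities.
\item If there is no measurable cardinal, then every arity is finitary.
\end{enumerate}
\end{lemma}

\begin{proof}
A finitary functor is determined by its restriction to $\Fin$. The functors $\Fin\to\Set$ that preserve finite limits are the pro-representable ones, and the category of pro-objects of $\Fin$ is $\Stone$~\cite[VI.2.3]{Johnstone}. This gives (i).

For (ii), let $T$ be an arity and $t\in TA$. The sets $U\subseteq A$ with $t\in TU$ form a filter $\mathcal F$, possibly improper. For every countable partition of $A$, some finite union of its parts belongs to $\mathcal F$.

Suppose that the Boolean algebra $\mathcal P(A)/\mathcal F$ is infinite. Then it has an infinite sequence of disjoint non-zero elements, which we may represent by disjoint subsets of $A$. Adding the complement of their union gives a partition that contradicts the previous paragraph. So the algebra is finite, and $\mathcal F$ is the intersection of finitely many ultrafilters. Each of them contains a part of every countable partition, so it is countably complete, and hence principal by hypothesis. Thus $\mathcal F$ contains a finite set. Since $t$ was arbitrary, $T$ is finitary.
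\end{proof}

\section{Profinite operads}\label{sec:operads}

We begin by isolating the two properties of a 2-monad on which the classification depends.

\begin{definition}
A 2-functor on $\Cat$ is \emph{groupoidal} if it preserves groupoids and essentially surjective functors.
\end{definition}

\begin{example}\label{exa:presented}
Let $S$ be a 2-monad presented by operations $X^I\to X$, for arbitrary sets $I$, by invertible natural transformations between derived operations, and by equations. The maximal subgroupoid of an algebra is a subalgebra, and so is the essential image of a strict morphism. A free algebra has no proper subalgebra containing its generators. Hence $S$ is groupoidal.
\end{example}

A \emph{collection} $T$ is a functor $c\mapsto T_c$ from a small groupoid $C$ to the category of arities. It determines a groupoidal 2-functor
\[
S_TX\defeq\int_{c\in C}T_cX,
\]
where the integral denotes the Grothendieck construction.

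\begin{theorem}\label{thm:functors}
A groupoidal 2-functor $S$ is exact if and only if it is pseudonaturally equivalent to $S_T$ for some collection $T$ on the groupoid $S1$. If $S$ is finitary, then so are the arities $T_c$.
\end{theorem}

\begin{proof}
Let $C\defeq S1$ and write $s\mapsto|s|$ for the functor $SX\to C$ induced by $X\to1$. For $c\in C$, let $R_cX$ be the category of pairs $(s\in SX,\ \theta\co|s|\to c)$. This is 2-functorial in $X$ and functorial in $c$, and the projection $\int_cR_cX\to SX$ is a 2-natural equivalence.

\emph{Step 1: $S$ is exact if and only if every $R_c$ is.} Consider a square~\eqref{equ:square}, objects $(x,\theta)\in R_cX$ and $(y,\theta')\in R_cY$, and an arrow $\gamma\co fx\to gy$ in $R_cZ$. A factorisation $(a,w,b)$ of $\gamma$ through $SW$ lifts uniquely to one through $R_cW$, by equipping $w$ with $\theta|a|^{-1}$. So the two categories of factorisations are isomorphic. Every arrow $fx\to gy$ in $SZ$ arises in this way, which proves the claim.

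For $S=S_T$ we have $R_c\simeq T_c$, so $S_T$ is exact by Lemma~\ref{lem:arity}. Conversely, suppose that $S$ is exact and fix $R=R_c$. Then $R$ is exact and groupoidal, and $R1\simeq1$.

\emph{Step 2: the values of $R$ on sets.} Let $A$ be a set. The diagonal $A\to A\times A$ is fully faithful, so $RA\to R(A\times A)$ is fully faithful by Lemma~\ref{lem:squares}(i). Applying $R$ to the pullback $A\times A$ over $1$, Lemma~\ref{lem:squares}(iii) shows that $R(A\times A)\to RA\times RA$ is full. Hence the diagonal of the groupoid $RA$ is full, which means that any two parallel arrows of $RA$ are equal. So $RA$ is naturally equivalent to the set $TA\defeq\pi_0RA$. We have $T1=1$, and $T$ preserves pullbacks by Lemma~\ref{lem:squares}(ii).

\emph{Step 3: the values of $R$ on categories.} Let $QX$ be the category with the objects of $RX_0$ and with $QX[s,t]\defeq RX[us,ut]$. This defines a 2-functor $Q$. The 2-natural map $QX\to RX$ is an equivalence, since $Ru$ is essentially surjective. The square $R\chi_X$ is exact, and $RX_0$ and $RX_1$ are equivalent to $TX_0$ and $TX_1$. Writing $[s]$ for the class of $s$, we therefore have bijections
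\[
TX\big[[s],[t]\big]\longrightarrow QX[s,t],\qquad[w]\mapsto ub\cdot\chi_w\cdot ua,
\]
where $a\co s\to\sigma w$ and $b\co\tau w\to t$ are the unique isomorphisms in $RX_0$.

These bijections preserve identities and composition, by~\eqref{equ:chi}, because every composable pair in $TX$ is represented by an object of $RX_2$. Their inverses thus define an equivalence $QX\to TX$. It is natural in $X$, because $\chi_Yf_1=f\chi_X$ for $f\co X\to Y$. It is 2-natural, because a natural transformation $\psi$ satisfies $\psi u_X=\chi_Y\psi_0$, where $\psi_0\co X_0\to Y_1$ lists its components. In particular $T$ is exact, so it is an arity by Lemma~\ref{lem:arity}.

The span of equivalences $R\leftarrow Q\to T$ is natural with respect to 2-natural transformations in $R$. In particular it is natural in $c$, and we obtain $S\simeq S_T$. The last claim follows from the formula $T_cA=\pi_0R_cA$.
\end{proof}

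We call a pseudonatural transformation \emph{cartesian} if its naturality squares at the functors $X\to1$ are bipullbacks.

\begin{proposition}\label{prop:cartesian}
A 2-natural transformation $\alpha\co S\to S'$ between exact groupoidal 2-functors is exact if and only if it is cartesian.
\end{proposition}

\begin{proof}
Let $h\defeq\alpha_1$. In the notation of the previous proof, $\alpha$ induces maps $R_c\to R'_{hc}$ and $T_c\to T'_{hc}$. The comma category of $S'X\to S'1$ and $h$ is $\int_cR'_{hc}X$. So $\alpha$ is cartesian if and only if all the functors $R_cX\to R'_{hc}X$ are equivalences.

Suppose that $\alpha$ is exact, and let $A$ be a set. Lemma~\ref{lem:squares}(iii), applied to $N(A\to1)$, shows that $R_cA\to R'_{hc}A$ is full and essentially surjective. So $T_c\to T'_{hc}$ is invertible. By Step 3 above, $R_cX\to R'_{hc}X$ is an equivalence for every $X$.

Conversely, suppose that $\alpha$ is cartesian. We may replace $SX$ by the category of triples $(t\in S'X,\ \theta\co|t|\to hc,\ c)$, and $\alpha$ by the first projection. Let $f\co X\to Y$, $t\in S'X$, $(s,\theta,d)\in SY$ and $\gamma\co ft\to s$. Then $\gamma$ has a factorisation through $(t,\theta|\gamma|,d)$, given by $1_t$ and $(\gamma,1_d)$. It is initial: the unique map from it to a factorisation given by $a$ and $(b,g)$ is $(a,g^{-1})$. Hence $N(f)$ is exact.
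\end{proof}

We now make the resulting structure explicit. A \emph{profinite collection} is a small groupoid $C$ of \emph{operations} with a functor $K\co C\to\Stone$. A morphism $(C,K)\to(D,L)$ is a functor $h\co C\to D$ with a natural homeomorphism $\rho\co K\cong Lh$. A 2-cell is a natural isomorphism compatible with these homeomorphisms. We write $S_K$ for the 2-functor of the collection $c\mapsto(-)^{K_c}$. An object of $S_KX$ is a pair $(c,x)$ with $x\co K_c\to X_0$ locally constant. An arrow $(c,x)\to(d,y)$ is an arrow $g\co c\to d$ with a locally constant family of arrows $x(k)\to y(K_gk)$.

The \emph{substitution product} $(C,K)\circ(D,L)$ is the groupoid $S_KD$ equipped with
\begin{equation}\label{equ:sum}
(c,d)\longmapsto\sum_{k\in K_c}L_{d(k)}.
\end{equation}
Since $d$ is locally constant, this sum is a finite disjoint union of products $U\times L_{d'}$ with $U\subseteq K_c$ clopen, and we topologise it accordingly. From $(X^L)^U\cong X^{U\times L}$ we obtain $S_KS_L\cong S_{K\circ L}$. Thus profinite collections form a monoidal 2-category, whose unit is a single operation with a one-point space, and $K\mapsto S_K$ is strong monoidal.

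\begin{definition}
A \emph{profinite operad} is a pseudomonoid in profinite collections. Thus it consists of
\begin{itemize}
\item a profinite collection $(C,K)$;
\item an identity operation, whose space is a point;
\item a composite operation $c(d)$, for every $c\in C$ and every locally constant family $d\co K_c\to C$, with a homeomorphism $K_{c(d)}\cong\sum_{k\in K_c}K_{d(k)}$, functorially in $(c,d)$;
\item coherent associativity and unit isomorphisms, compatible with these homeomorphisms.
\end{itemize}
\end{definition}

When all the $K_c$ are finite, this is a symmetric operad in groupoids, presented as a club in the sense of Kelly~\cite{Kelly}, with its laws holding up to coherent isomorphism. A profinite operad makes $S_K$ into a pseudomonad with cartesian multiplication and unit. A strict one makes it into a 2-monad.

\begin{lemma}\label{lem:local}
The groupoid of morphisms $(C,K)\to(D,L)$ is equivalent, via $K\mapsto S_K$, to the groupoid of cartesian pseudonatural transformations $S_K\to S_L$ and invertible modifications.
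\end{lemma}

\begin{proof}
Let $\alpha$ be such a transformation and let $h\defeq\alpha_1$. The functors $S_LX\to D$ are split opfibrations, 2-naturally in $X$. By transport, we may therefore assume that the constraints of $\alpha$ at the functors $X\to1$ are identities. All its constraints then lie over identities of $D$.

For a set $A$, the functor $S_LA\to D$ is a discrete opfibration. So $\alpha$ is strictly natural on sets, where it consists of bijections $A^{K_c}\to A^{L_{hc}}$, natural in $A$ and $c$. By Lemma~\ref{lem:stone}(i), these come from a morphism $(h,\rho)$. Let $\beta$ be the 2-natural transformation that it induces.

Since $S_Ku_X$ is bijective on objects, the constraint of $\alpha$ at $u_X$ gives isomorphisms $\alpha_Xs\cong\beta_Xs$ for all $s\in S_KX$. They are natural for arrows of $S_KX_0$. By the compatibility of $\alpha$ with the 2-cell $\chi_X$, they are also natural for the arrows $\chi_w$. These two kinds of arrows generate $S_KX$. Since $fu_X=u_Yf_0$ for all $f\co X\to Y$, we obtain an invertible modification $\alpha\cong\beta$.

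Finally, a modification between two transformations induced by morphisms is determined by its components at sets, and these are determined by its component at $1$. A natural isomorphism $h\cong h'$ lifts to these components exactly when it is compatible with $\rho$ and $\rho'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a groupoidal 2-monad on $\Cat$.
\begin{enumerate}[(i)]
\item $S$ extends to $\Prof$ if and only if its underlying 2-functor is equivalent to $S_T$ for some collection $T$ and its multiplication and unit are cartesian.
\item Assume that $S$ is finitary, or that there is no measurable cardinal. Then $S$ extends to $\Prof$ if and only if it is equivalent, as a pseudomonad, to the pseudomonad of a profinite operad.
\end{enumerate}
\end{theorem}

\begin{proof}
Exact groupoidal 2-functors are closed under composition and include the identity. So (i) follows from Proposition~\ref{prop:criterion}, Theorem~\ref{thm:functors} and Proposition~\ref{prop:cartesian}.

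In (ii), sufficiency follows from (i). Suppose that $S$ extends. By Theorem~\ref{thm:functors} and Lemma~\ref{lem:stone}, we have $S\simeq S_K$ for a profinite collection $K$. Transport the monad structure along this equivalence. By (i), we obtain a pseudomonad on $S_K$ with cartesian multiplication and unit. Since $S_KS_K\cong S_{K\circ K}$, Lemma~\ref{lem:local} shows that it is induced, up to equivalence, by a pseudomonoid structure on $K$.
\end{proof}

The operad in (ii) can be read off from $S$. Its groupoid of operations is $S1$, and the clopen subsets of $K_c$ are the isomorphism classes in the homotopy fibre of $S2\to S1$ over $c$. The hypothesis in (ii) cannot be omitted.

\begin{theorem}\label{thm:measurable}
The following are equivalent:
\begin{enumerate}[(i)]
\item every groupoidal 2-monad that extends to $\Prof$ is equivalent to the pseudomonad of a profinite operad;
\item there is no measurable cardinal.
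\end{enumerate}
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm:main}. For the other, let $\mathcal U$ be a non-principal countably complete ultrafilter on a set $I$, and let $TA$ be the ultrapower of $A$ by $\mathcal U$. The functor $T$ preserves finite limits and countable coproducts, so all its iterates are arities. The free 2-monad on $T$ is $SX=\sum_{n\in\NN}T^nX$, and $S^2X\cong\sum_{m,n}T^{m+n}X$. Its multiplication and unit map each summand isomorphically onto a summand, so they are cartesian. Hence $S$ extends, by Theorem~\ref{thm:main}(i).

The arities of $S$ are invariant under equivalence, and $T$ is one of them. It is not finitary, because the class of the identity of $I$ does not lie in $TU$ for any finite $U\subseteq I$. So $S$ does not come from a profinite operad.
\end{proof}

\section{Non-linear theories and Stone species}\label{sec:applications}

We first consider ordinary algebraic theories. A monad on $\Set$ is \emph{cartesian} if it preserves pullbacks and the naturality squares of its multiplication and unit are pullbacks. This is the hypothesis under which generalised multicategories are defined in~\cite{Leinster}. The next result shows that the approach via Kleisli bicategories applies to exactly the same finitary theories.

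\begin{corollary}\label{cor:ordinary}
Let $M$ be a finitary monad on $\Set$, and let $S$ be the 2-monad for strict models of its theory in $\Cat$. Then $S$ extends to $\Prof$ if and only if $M$ is cartesian.
\end{corollary}

\begin{proof}
We have $SX=\int^nX^n\times Mn$, so $S$ is strongly finitary and restricts to $M$ on sets. Apply Theorem~\ref{thm:finite} and Lemma~\ref{lem:squares}(ii), and use filtered colimits to pass from finite sets to all sets.
\end{proof}

\begin{example}\label{exa:replication}
Consider the theory with a binary operation $\otimes$, a unary operation $!$, and the equation
\[
{!x}=x\otimes{!x}.
\]
Let $K\defeq\NN\cup\{\infty\}$, so that $Z^K$ is the set of eventually constant sequences in $Z$. The free model $MA$ is the initial solution of
\[
Z\cong\List(Z)\times A+Z^K.
\]
Here $z\otimes-$ prefixes $z$ to a list or a sequence, and $!z$ is the constant sequence. Indeed, a map $h$ from $A$ to a model extends uniquely, by sending $(z_1,\dots,z_n;a)$ to $hz_1\otimes(\cdots\otimes(hz_n\otimes ha))$ and $(z_1,\dots,z_n,z,z,\dots)$ to $hz_1\otimes(\cdots\otimes(hz_n\otimes{!hz}))$. The equation makes the latter independent of $n$.

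Thus $M$ is the colimit of the functors $M_0A=\emptyset$ and $M_{j+1}A=\List(M_jA)\times A+(M_jA)^K$. These preserve pullbacks, and so $M$ does. The unit is a coproduct injection, hence cartesian. The restriction of the multiplication to $M_{j+1}M$ is the composite
\[
\List(M_jMA)\times MA+(M_jMA)^K\longrightarrow\List(MA)\times MA+(MA)^K\longrightarrow MA.
\]
The first map is cartesian by induction. With $Z=MA$, the second maps each summand isomorphically onto a summand of $\sum_nZ^n\times A+Z^K$, because $Z^n\times Z^K\cong Z^K$. So it is cartesian too.

Hence $M$ is cartesian, and the associated 2-monad extends to $\Prof$. The fibre of $MA\to M1$ over the operation $!$ is $A^K$. Since $K$ is infinite, this 2-monad is not equivalent to that of any operad with finite arities.
\end{example}

The classification also gives a way to rule out extensions by counting occurrences of variables.

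\begin{corollary}
Let $S$ be a finitary groupoidal 2-monad with binary operations $\otimes,\oplus\in S2$, each having a two-sided unit in $S\emptyset$ up to isomorphism. If $x\otimes(y\oplus z)\cong(x\otimes y)\oplus(x\otimes z)$ in $S\{x,y,z\}$, then $S$ does not extend to $\Prof$. In particular, the 2-monad for rig categories does not extend.
\end{corollary}

\begin{proof}
Suppose that $S$ extends. By Theorem~\ref{thm:main}, each $t\in Sn$ has a Stone space $K_t(i)$ of occurrences of each variable $i\in n$, and it is invariant under isomorphism. A variable has a single occurrence, and a constant has none. By~\eqref{equ:sum}, we have $K_{t(s_1,\dots,s_n)}(j)\cong\sum_iK_t(i)\times K_{s_i}(j)$. The unit laws therefore force each variable of $\otimes$ and of $\oplus$ to occur exactly once. Then $x$ occurs once on the left of the given isomorphism and twice on the right, a contradiction.
\end{proof}

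We conclude with the profinite analogue of the 2-monad for symmetric monoidal categories. Choose a set $\mathcal K$ of representatives for the metrisable Stone spaces, including the empty one. Define a set of \emph{terms} $c$, with spaces $K_c$, inductively:
\begin{itemize}
\item there is a leaf, whose space is a point;
\item for $L\in\mathcal K$ and a locally constant family of terms $(d_l)_{l\in L}$, there is a term $(L,d)$, whose space is $\sum_{l\in L}K_{d_l}$.
\end{itemize}
Grafting a locally constant family $d$ of terms, indexed by $K_c$, onto the leaves of $c$ gives a term $c(d)$ with $K_{c(d)}\cong\sum_kK_{d(k)}$. By induction on terms, grafting is associative and unital. Let $C$ be the groupoid whose objects are terms and whose arrows $c\to c'$ are all the homeomorphisms $K_c\to K_{c'}$. Grafting extends uniquely to arrows and makes $(C,K)$ a strict profinite operad.

Let $S\defeq S_K$. Up to equivalence, an object of $SX$ is a metrisable Stone space with a locally constant labelling by objects of $X$. By Theorem~\ref{thm:main}, $S$ has an extension $\tilde S$. We call the opposite of its Kleisli bicategory the bicategory of \emph{Stone species}. Its morphisms $X\to Y$ are thus the functors $(SX)^\op\times Y\to\Set$. The following argument adapts the one for generalised species in~\cite{FGHW08}.

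\begin{theorem}\label{thm:species}
The bicategory of Stone species is cartesian closed. The product of $X$ and $Y$ is $X+Y$, and the exponential from $Y$ to $Z$ is $Z\times(SY)^\op$.
\end{theorem}

\begin{proof}
We work in the Kleisli bicategory and write $F^\sharp\defeq m_*\tilde SF$ for Kleisli extension. Finite sums of categories are coproducts there, since they are coproducts in $\Prof$.

The binary term with two leaves gives a 2-natural functor $\oplus\co SX\times SY\to S(X+Y)$. It is an equivalence, since a labelling by $X+Y$ splits a Stone space into two clopen parts, and arrows respect this splitting. Let $k\co SX+Y\to S(X+Y)$ be the canonical functor. Since $m\cdot Sk$ is a strict morphism of algebras, we have
\[
m\cdot Sk\cdot{\oplus}={\oplus}\cdot(m\times1_{SY}).
\]
Given $F\co E\to SX$ in $\Prof$, let $W\defeq\Tab F$. The Kleisli coproduct of $F$ with the identity of $Y$ is $F'\defeq k_*\an{W+Y}$. The functor $\oplus$ is an equivalence from the span $SW\times SY$ to the span $S(W+Y)$. Together with the last equation, this gives
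\begin{equation}\label{equ:seely}
F'^{\,\sharp}\,{\oplus_*}\cong{\oplus_*}\,(F^\sharp\times1_{SY}),
\end{equation}
naturally in $F$.

Now take $E\defeq Z\times(SY)^\op$, and let $v$ be the composite profunctor
\[
Z\longrightarrow E\times SY\xrightarrow{\ e_*\times1\ }SE\times SY\xrightarrow{\ \oplus_*\ }S(E+Y),
\]
where the first map is given by the hom-functor of $SY$. By~\eqref{equ:seely}, the isomorphism $F^\sharp e_*\cong F$ and the Yoneda lemma,
\[
(F'^{\,\sharp}v)(s\oplus t,z)\cong F(s,(z,t)),
\]
naturally in all variables. Hence $F\mapsto F'^{\,\sharp}v$ is an equivalence $\Prof[E,SX]\to\Prof[Z,S(X+Y)]$ for every $X$. In the opposite bicategory, this is the universal property of an exponential with evaluation map $v$.
\end{proof}

\begin{example}
The endomorphisms of $1$ are the presheaves on the groupoid $C$ of metrisable Stone spaces. Unfolding Kleisli composition gives the substitution monoidal structure
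\[
(G\circ F)(K)=\int^{L\in C}G(L)\times\int^{d\in C^L}C\Big[K,\sum_{l\in L}d_l\Big]\times\Gamma_{l\in L}F(d_l),
\]
where $\Gamma$ denotes the set of locally constant families of elements. For presheaves supported on finite spaces, this is the substitution of Joyal's species.
\end{example}

\end{document}
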